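\documentclass{amsart}
\usepackage{amssymb,enumerate,url}

\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\let\eps=\epsilon
\let\la=\lambda
\let\sm=\setminus

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of a Murnaghan--Nakayama rule]
      {A short proof of the Murnaghan--Nakayama rule\\
       for unipotent characters of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Murnaghan--Nakayama rule of L\"ubeck and Malle for
unipotent characters of finite symplectic and orthogonal groups. When symbols
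are written as wedge products, Lusztig's Fourier transform is induced by a
single $2\times2$ matrix. The rule then follows from the one for the Weyl
group, because this matrix diagonalises the interchange of two basis vectors.
The argument needs neither Asai's decomposition of Lusztig restriction nor a
case analysis of symbols.
\end{abstract}

\maketitle

\section{Introduction}   \label{sec:intro}
Character values of symmetric groups can be computed by stripping hooks from
partitions, one cycle at a time. L\"ubeck and Malle \cite[Thm.~3.3]{LM16} found
a rule of the same kind for unipotent characters of symplectic and orthogonal
groups at regular semisimple elements. It is the main theorem of their paper.
Their results on zeroes of characters, endotrivial modules and Cartan
invariants are applications of it, and we do not revisit those. Our purpose is
to give a simple proof of the rule itself (see Section~\ref{sec:setup} for the
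notation):

\begin{thmA}[L\"ubeck--Malle]   \label{thmA:MN}
 Let $\bG^F$ be a finite classical group of type $B_n$, $C_n$, $D_n$ or
 ${}^2D_n$. Let $\rho_\cS$ be its unipotent character with symbol $\cS$, or the
 sum of the two such characters if $\cS$ is degenerate. Let $s\in\bG^F$ be a
 regular semisimple element whose maximal torus has type $(\la,\mu)$.
 \begin{enumerate}[\rm(a)]
  \item For every part $d$ of $\la$ we have
   $$\rho_\cS(s)=\sum_{h\text{ $d$-hook of }\cS}\eps_h\,\rho_{\cS\sm h}(s).$$
  \item For every part $d$ of $\mu$ we have
   $$\rho_\cS(s)=(-1)^\delta\sum_{c\text{ $d$-cohook of }\cS}
     \eps_c\,\rho_{\cS\sm c}(s),$$
   with $\delta=0$ in types $B_n,C_n$ and $\delta=1$ in types $D_n,{}^2D_n$.
 \end{enumerate}
 The characters on the right are those of the Levi subgroup of type $B_{n-d}$,
 $C_{n-d}$ or $D_{n-d}$ in which the torus of $s$ has type $(\la\sm d,\mu)$,
 respectively $(\la,\mu\sm d)$.
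\end{thmA}

The proof in \cite{LM16} quotes Asai's decomposition of Lusztig restriction,
which is assembled from the three papers \cite{As1,As2,As3}. Malle \cite{Ma}
later gave a shorter approach to that decomposition, based on the Mackey
formula. The most direct earlier proof of Theorem~\ref{thmA:MN} known to us is
due to Larsen, Taylor and Tiep \cite{LTT}. They transport the
Murnaghan--Nakayama rule of the Weyl group through Lusztig's Fourier transform,
and we follow the same plan.

The difficulty in this plan is a pair of commutation relations between the
Fourier transform and the removal of hooks and cohooks. They were first stated
by Asai \cite[Lem.~2.8.3]{As1}, \cite[Lem.~1.5.3]{As2}. As recounted in
\cite[\S3.1]{LTT}, both Asai and later Waldspurger omitted the calculation, and
the proof of a weaker form in \cite{Ma} needed corrections. The proof in
\cite{LTT} compares coefficients by means of a sign lemma, explicit bijections
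and cancelling involutions. It has four cases for each relation, and three of
those for cohooks are left to the reader.
\medskip

We show that the relation for cohooks is the identity
\begin{equation}   \label{eq:key}
  \begin{pmatrix}1&1\\1&-1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}
 =\begin{pmatrix}1&0\\0&-1\end{pmatrix}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\end{equation}
read in an exterior power, while the relation for hooks just says that the
first of these matrices commutes with the identity matrix. There are no cases
to distinguish, and all signs in Theorem~\ref{thmA:MN} come from reordering
wedge products.

Two of the ideas involved are known. Removal of hooks as a derivation of an
exterior algebra is familiar from the boson--fermion correspondence, see
\cite{KR}. Cuntz \cite[\S3]{Cu07} observed that Malle's Fourier matrix of a
family for $G(e,1,n)$ can be expressed through exterior powers of the character
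table of a cyclic group. What we add is one choice of basis in which hooks,
cohooks and the Fourier transforms of all families take this form
simultaneously.

As in \cite{LTT}, we take as given basic Deligne--Lusztig theory, the
Murnaghan--Nakayama rule for the Weyl group of type $B_n$, and Lusztig's
classification of unipotent characters with its multiplicity formula. The last
of these is deep, and we do not reprove it. It is the theorem of \cite{Lu84}
that attaches symbols to characters, so it already underlies the statement of
Theorem~\ref{thmA:MN}. The passage from there to hooks and cohooks is proved
in full.
\medskip

Section~\ref{sec:setup} fixes the notation and states the quoted results. In
Section~\ref{sec:wedge} we write symbols as wedge products and obtain the
commutation relations, see Corollary~\ref{cor:comm}. Theorem~\ref{thmA:MN} is
deduced in Section~\ref{sec:MN}.

\section{Tori, symbols and unipotent characters}   \label{sec:setup}

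This section only contains standard material. Throughout, $\bG$ is a connected
reductive group with root system of type $B_n$, $C_n$ or $D_n$, and $F$ is a
Frobenius endomorphism for an $\mathbb{F}_q$-structure which does not induce
triality. There is no restriction on $q$ or on the isogeny type. We allow all
$n\ge0$, so that the Levi subgroups in Theorem~\ref{thmA:MN} are included.

\subsection{Maximal tori and regular semisimple elements}
Let $W_n$ be the group of signed permutations of $n$ letters. If $\bT$ is an
$F$-stable maximal torus of $\bG$, then $F$ permutes the roots with respect to
$\bT$, written in the standard coordinates, by an element $w\in W_n$. We say
that $\bT$ has \emph{type} $w$, or type $(\la,\mu)$, where $\la$ and $\mu$ list
the lengths of the positive and of the negative cycles of $w$. In type $D_n$
the number of negative cycles is even for untwisted $F$ and odd for
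twisted~$F$.

The following is well known, see \cite[\S7]{DL76}.

\begin{lem}   \label{lem:value}
 Let $s\in\bT^F$ be regular, that is, $C_\bG^\circ(s)=\bT$. Then
 $\rho(s)=\langle\rho,R_\bT^\bG(1)\rangle$ for every unipotent character
 $\rho$ of $\bG^F$.
\end{lem}

\begin{proof}
By the character formula \cite[Thm.~4.2]{DL76} and the orthogonality relations
for $\bT^F$, the function
$\sum_{\theta\in\Irr(\bT^F)}\theta(s)^{-1}R_\bT^\bG(\theta)$ has value
$|C_{\bG^F}(s)|$ on the class of $s$ and vanishes elsewhere. Hence
$\rho(s)=\sum_\theta\theta(s)\langle\rho,R_\bT^\bG(\theta)\rangle$. As $\rho$
is unipotent, only $\theta=1$ contributes, by \cite[Cor.~6.3]{DL76}.
\end{proof}

\subsection{Arrays and symbols}   \label{subsec:symb}
An \emph{array} is an ordered pair $\cS=(X,Y)$ of finite sets of non-negative
integers, called its rows. Its \emph{size} is $N=|X|+|Y|$, its \emph{defect}
is $\bigl||X|-|Y|\bigr|$, and its \emph{rank} is the sum of its $N$ entries
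minus $\lfloor(N-1)^2/4\rfloor$. It is \emph{degenerate} if $X=Y$. A
\emph{symbol} is an array taken up to interchange of the rows and up to the
shift $(X,Y)\mapsto(\{0\}\cup(X+1),\{0\}\cup(Y+1))$. We always compute with
arrays.

Let $d\ge1$, let $x\ge d$ be an entry of one row $P$ of $\cS$, and let $Q$ be
the other row.
\begin{itemize}
 \item If $x-d\notin P$, this entry defines a \emph{$d$-hook} $h$ in $P$. We
  obtain $\cS\sm h$ by replacing $x$ by $x-d$ in $P$, and we set
  $\eps_h=(-1)^{|\{y\in P\,\mid\, x-d<y<x\}|}$.
 \item If $x-d\notin Q$, it defines a \emph{$d$-cohook} $c$. We obtain
  $\cS\sm c$ by deleting $x$ from $P$ and inserting $x-d$ into $Q$, and we set
  $\eps_c=(-1)^{|\{y\in P\,\mid\, y<x\}|+|\{y\in Q\,\mid\, y<x-d\}|}$.
\end{itemize}
Both operations preserve the size and lower the rank by $d$.

The elements of $X\cap Y$ are the \emph{doubles} of $\cS$, and the remaining
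entries $z_1>\dots>z_k$ are its \emph{singles}. Note that $k\equiv N\pmod2$.
We write $\Sigma\sim\cS$ if the array $\Sigma$ has the same doubles and singles
as $\cS$. Among these $2^k$ arrays, the \emph{special} one has $z_1,z_3,\ldots$
in its first row and $z_2,z_4,\ldots$ in its second row. Let $M(\cS)$ be the
set of singles which lie in a different row in $\cS$ than in the special array.

\subsection{Characters of the Weyl group}
Let $\Sigma=(X,Y)$ be an array of rank $n$. If $|X|-|Y|\in\{0,1\}$, then $X$
and $Y$ are $\beta$-sets of a pair of partitions of $n$, and $\chi_\Sigma$
denotes the corresponding irreducible character of $W_n$. Here $((n),-)$ labels
the trivial character. Otherwise we put $\chi_\Sigma=0$.

Let $w'\in W_{n-d}$ arise from $w\in W_n$ by deleting a cycle of length $d$.
The Murnaghan--Nakayama rule for $W_n$ \cite[Thm.~10.3.1]{GP00} states that
\begin{equation}   \label{eq:Weyl}
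 \chi_\Sigma(w)=\sum_{h\text{ in }X}\eps_h\,\chi_{\Sigma\sm h}(w')
   \ \pm\sum_{h\text{ in }Y}\eps_h\,\chi_{\Sigma\sm h}(w'),
\end{equation}
where the sums are over $d$-hooks and $\pm$ is the sign of the deleted cycle.
If $|X|-|Y|\notin\{0,1\}$ then both sides are zero, since removing a hook
preserves the lengths of the rows.

\subsection{Unipotent characters}
The unipotent characters of $\bG^F$ are labelled by the symbols of rank $n$
whose defect is odd in types $B_n,C_n$, is $0\bmod4$ in type $D_n$, and is
$2\bmod4$ in type ${}^2D_n$. In particular the size $N$ of such a symbol
satisfies
\begin{equation}   \label{eq:delta}
 (-1)^{N-1}=(-1)^\delta.
\end{equation}
We write $\rho_\cS$ for the character labelled by $\cS$. A degenerate symbol of
positive rank labels two characters, and then $\rho_\cS$ is their sum. For
$n=0$ the group is a torus and $\rho_\cS$ is its trivial character. The
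labelling comes with the following formula.

\begin{thm}[Lusztig]   \label{thm:Lusztig}
 Let $\cS$ be an array with $k$ singles which represents one of these symbols,
 and let $\bT$ have type $w$. Then
 $$\langle\rho_\cS,R_\bT^\bG(1)\rangle=2^{-\lfloor k/2\rfloor}
   \sum_{\Sigma\sim\cS}(-1)^{|M(\cS)\cap M(\Sigma)|}\,\chi_\Sigma(w).$$
\end{thm}

This is \cite[Thm.~4.23]{Lu84}, with the pairings of
\cite[4.5, 4.6, 4.18]{Lu84}. Our conventions agree with those of
\cite[\S2.2]{LTT}; see also \cite[\S\S3.2, 3.3]{Pan}.

The theorem is usually phrased in terms of the almost characters $R_\Sigma$
attached to the non-zero $\chi_\Sigma$. It then says that
$\langle\rho_\cS,R_\Sigma\rangle=
2^{\delta-\lfloor k/2\rfloor}(-1)^{|M(\cS)\cap M(\Sigma)|}$ for
$\Sigma\sim\cS$, and that $\rho_\cS$ is orthogonal to the almost characters of
all other families. To get the form above, expand $R_\bT^\bG(1)$ as
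$2^{-\delta}\sum\chi_\Sigma(w)R_\Sigma$, summed over $\Irr(W_n)$. In type $D_n$
this expansion holds up to multiples of differences of two characters with the
same degenerate symbol, and these are orthogonal to $\rho_\cS$.

The multiplicities only depend on the root system with its $F$-action
\cite[Prop.~7.10]{DL76}, so the formula for symplectic and special orthogonal
groups gives it for all our $\bG$. It also holds when $\bG$ is a torus, where it
reads $1=1$ for $n=0$ and $1=\frac12(1+1)$ in types $D_1$ and ${}^2D_1$.

\section{Symbols as wedge products}   \label{sec:wedge}

In this section we prove the commutation relations, using only linear algebra.
Fix $N\ge0$ and $d\ge1$. Let $V$ be the real vector space with basis
$u_x,v_x$ $(x=0,1,2,\ldots)$, and put $u_x=v_x=0$ for $x<0$. To an array $\cS$
with rows $X=\{x_1<\dots<x_r\}$ and $Y=\{y_1<\dots<y_{N-r}\}$ we attach
$$[\cS]:=v_{y_1}\wedge\dots\wedge v_{y_{N-r}}\wedge
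         u_{x_r}\wedge\dots\wedge u_{x_1}.$$
So the second row is written in increasing order, followed by the first row in
\emph{decreasing} order. These vectors form a basis of $\Lambda^NV$.

A linear map $A:V\to V$ induces two endomorphisms of $\Lambda^NV$, namely
\begin{align*}
 (\Lambda A)(e_1\wedge\dots\wedge e_N)&=Ae_1\wedge\dots\wedge Ae_N,\\
 (\partial A)(e_1\wedge\dots\wedge e_N)&=
   \sum_{i=1}^N e_1\wedge\dots\wedge Ae_i\wedge\dots\wedge e_N.
\end{align*}
It is immediate from these formulae that
\begin{equation}   \label{eq:funct}
 HA=BH\quad\text{implies}\quad
 \Lambda H\circ\partial A=\partial B\circ\Lambda H.
\end{equation}

\subsection{Hooks and cohooks}
Define linear maps $A_+$, $A_-$ and $C$ on $V$ by
$$A_\pm:\ u_x\mapsto u_{x-d},\quad v_x\mapsto\pm v_{x-d},\qquad\qquad
  C:\ u_x\mapsto v_{x-d},\quad v_x\mapsto u_{x-d}.$$

\begin{lem}   \label{lem:hooks}
 For every array $\cS=(X,Y)$ of size $N$ we have
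 \begin{align*}
  \partial A_\pm[\cS]&=\sum_{h\text{ in }X}\eps_h\,[\cS\sm h]
    \ \pm\sum_{h\text{ in }Y}\eps_h\,[\cS\sm h],\\
  \partial C[\cS]&=(-1)^{N-1}\sum_c\eps_c\,[\cS\sm c],
 \end{align*}
 where $h$ runs over $d$-hooks and $c$ over $d$-cohooks of $\cS$.
\end{lem}

\begin{proof}
Each term on the left changes the factor belonging to one entry $x$. It is
non-zero precisely when $x\ge d$ and the new factor is not already present,
that is, when this entry defines a hook, respectively a cohook. It remains to
move the new factor to its proper place.

For a hook it passes the entries of its row strictly between $x-d$ and $x$,
which gives $\eps_h$. For a cohook it passes all the other $N-1$ factors,
except for the entries less than $x$ of its old row, which stand at one end of
the product, and the entries less than $x-d$ of its new row, which stand at the
other end. This gives $(-1)^{N-1}\eps_c$.
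\end{proof}

\subsection{The Fourier transform}
In view of Theorem~\ref{thm:Lusztig} we define an endomorphism $\cF$ of
$\Lambda^NV$ by
$$\cF[\cS]:=2^{-\lfloor k/2\rfloor}
   \sum_{\Sigma\sim\cS}(-1)^{|M(\cS)\cap M(\Sigma)|}\,[\Sigma],$$
where $k$ is the number of singles of $\cS$. Let $H:V\to V$ be given by
$$Hu_x=(u_x+v_x)/\sqrt2,\qquad Hv_x=(u_x-v_x)/\sqrt2.$$

\begin{prop}   \label{prop:Fourier}
 We have $\cF=\gamma_N\,\Lambda H$, where
 $\gamma_N=(-1)^{N(N-1)/2}\,2^{N/2-\lfloor N/2\rfloor}$.
\end{prop}

\begin{proof}
List all entries of $\cS$ as $t_0\ge t_1\ge\dots\ge t_{N-1}$, with the two
copies of a double in either order. Put $a_i=0$ if $t_i$ comes from the first
row and $a_i=1$ otherwise. With $e_i(0):=u_{t_i}$ and $e_i(1):=(-1)^iv_{t_i}$
we have
\begin{equation}   \label{eq:sorted}
 [\cS]=e_0(a_0)\wedge e_1(a_1)\wedge\dots\wedge e_{N-1}(a_{N-1}).
\end{equation}
To see this, go through the product on the right from left to right and move
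each $v$-factor to the very front. The one in place $i$ passes $i$ factors,
which cancels its sign $(-1)^i$. At the end the $v$'s stand in increasing
order, followed by the $u$'s in decreasing order.

Now apply $H$ to the factors of \eqref{eq:sorted}. A double $t_i=t_{i+1}$
contributes $\pm u_{t_i}\wedge v_{t_i}$. This gets multiplied by the
determinant of $H$ on the plane spanned by $u_{t_i},v_{t_i}$, which is
$-1=(-1)^i(-1)^{i+1}$. For a single $t_i$ we have
$$He_i(a_i)=\frac1{\sqrt2}\sum_{b=0}^1(-1)^{ia_i+a_ib+ib}\,e_i(b)
  =\frac{(-1)^i}{\sqrt2}\sum_{b=0}^1(-1)^{(a_i+i)(b+i)}\,e_i(b).$$
Multiplying out amounts to choosing a row $b_i$ for every single $t_i$, that
is, to choosing an array $\Sigma\sim\cS$. By \eqref{eq:sorted} for $\Sigma$,
the corresponding wedge product is $[\Sigma]$.

Since each double fills two adjacent places, the single $z_j$ stands in a place
$i\equiv j-1\pmod2$. Hence a single $t_i$ lies in $M(\cS)$ if and only if
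$a_i+i$ is odd, and in $M(\Sigma)$ if and only if $b_i+i$ is odd. Thus
$$\Lambda H[\cS]=(-1)^{0+1+\dots+(N-1)}\,2^{-k/2}
   \sum_{\Sigma\sim\cS}(-1)^{|M(\cS)\cap M(\Sigma)|}\,[\Sigma].$$
This is the assertion, because $k\equiv N\pmod2$.
\end{proof}

Asai's commutation relations (compare \cite[Thm.~3.1]{LTT}) now follow at once:

\begin{cor}   \label{cor:comm}
 We have $\partial A_+\circ\cF=\cF\circ\partial A_+$ and
 $\partial A_-\circ\cF=\cF\circ\partial C$.
\end{cor}

\begin{proof}
Clearly $HA_+=A_+H$, and $HC=A_-H$ by \eqref{eq:key}. Now use \eqref{eq:funct}
and Proposition~\ref{prop:Fourier}.
\end{proof}

\section{The Murnaghan--Nakayama rule}   \label{sec:MN}

We return to the group $\bG^F$ and combine the preceding results.

\begin{proof}[Proof of Theorem~\ref{thmA:MN}]
Let $\bT=C_\bG^\circ(s)$ have type $w\in W_n$. Choose a cycle of $w$ of length
$d$, positive in case~(a) and negative in case~(b), and let $w'\in W_{n-d}$ be
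obtained by deleting it. The roots which do not involve the $d$ coordinates of
this cycle form the root system of an $F$-stable Levi subgroup $\bL\ge\bT$.
This is the Levi subgroup of the theorem, the centraliser of the subtorus of
order $q^d-1$, respectively $q^d+1$, belonging to the cycle. In $\bL$ the torus
$\bT$ has type $w'$, and $s$ is still regular.

Represent $\cS$ by an array, of size $N$ say. Let $\varphi_w$ be the linear
form on $\Lambda^NV$ with $\varphi_w[\Sigma]=\chi_\Sigma(w)$ if $\Sigma$ has
rank $n$, and $\varphi_w[\Sigma]=0$ otherwise. Define $\varphi_{w'}$ in the
same way for rank $n-d$. By Lemma~\ref{lem:hooks}, the rule \eqref{eq:Weyl}
says that $\varphi_w=\varphi_{w'}\circ\partial A_+$ in case~(a) and
$\varphi_w=\varphi_{w'}\circ\partial A_-$ in case~(b).

Lemma~\ref{lem:value} and Theorem~\ref{thm:Lusztig}, applied to $\bG$ and to
$\bL$, give
$$\rho_\cS(s)=\varphi_w\bigl(\cF[\cS]\bigr)\qquad\text{and}\qquad
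  \rho_{\cS'}(s)=\varphi_{w'}\bigl(\cF[\cS']\bigr),$$
where $\cS'$ is any of the arrays $\cS\sm h$ in case~(a) or $\cS\sm c$ in
case~(b). These arrays do label characters of $\bL^F$: removing a hook
preserves $|X|-|Y|$, while removing a cohook changes it by $\pm2$, which in
type $D_n$ matches the loss of one negative cycle.

Using Corollary~\ref{cor:comm} and then Lemma~\ref{lem:hooks}, we obtain in
case~(a)
$$\rho_\cS(s)=\varphi_{w'}\bigl(\partial A_+\,\cF[\cS]\bigr)
  =\varphi_{w'}\bigl(\cF\,\partial A_+[\cS]\bigr)
  =\sum_h\eps_h\,\rho_{\cS\sm h}(s),$$
and in case~(b)
$$\rho_\cS(s)=\varphi_{w'}\bigl(\partial A_-\,\cF[\cS]\bigr)
  =\varphi_{w'}\bigl(\cF\,\partial C[\cS]\bigr)
  =(-1)^{N-1}\sum_c\eps_c\,\rho_{\cS\sm c}(s).$$
By \eqref{eq:delta} this completes the proof.
\end{proof}

\begin{rem}
(a) It is pointed out in \cite[\S3.4]{LM16} that the factor $(-1)^\delta$ was
missing from an earlier statement of Asai's formula. Here it appears as the
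sign for carrying one factor from one end of an $N$-fold wedge product to the
other.

(b) Removing a hook or a cohook can turn a double into two singles, or
conversely, and so change the size of the Fourier matrix. A direct comparison
of coefficients has to treat these possibilities separately. They play no role
above because the scalar $\gamma_N$ is the same for all families.
\end{rem}

\end{document}
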